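# The weakly damped cubic Schrödinger equation in $L^2(\mathbb T)$: global attractors for forces of minimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet proved that the weakly damped cubic Schrödinger equation with a force $f\in L^2(\mathbb T)$ has a global attractor in $L^2(\mathbb T)$, compact in $H^2$. For the defocusing equation we construct the attractor for every $f\in W^{-2,3}(\mathbb T)$, and in particular for $f\in H^{-11/6}$. This class is optimal: outside it the equation has no distributional solution. For the focusing equation the attractor exists for every $f\in H^{-1/2}$, but not for generic $f\in H^s$ with $-11/6\le s<-1$. The attractors we construct are finite dimensional and two derivatives smoother than the force.

## 1. Introduction

Let $\gamma>0$, $F(u)=|u|^2u$, and let $f$ be a time-independent distribution on $\mathbb T=\mathbb R/2\pi\mathbb Z$. We study
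$$iu_t+u_{xx}+i\gamma u=\mu F(u)+f,\tag{1.1}$$
where $\mu=1$ (defocusing) or $\mu=-1$ (focusing). A global attractor is a compact invariant subset of $L^2$ that attracts every bounded subset of $L^2$.

**Known results.** For $f\in L^2$, Ghidaglia [6] constructed a finite-dimensional weak attractor in the energy space. Wang [16] proved strong attraction, and Goubet [7] proved additional regularity. Molinet [11] proved that, for either sign and $f\in L^2$, there is a global attractor in $L^2(\mathbb T)$, and that it is compact in $H^2$. The phase space cannot be lowered in the Sobolev scale [8, 11].

To my knowledge, the hypothesis $f\in L^2$ in Molinet's theorem has not been weakened. Later work through nonlinear smoothing [10] treats higher powers in $H^1$, with $f\in H^1$. Forces of negative regularity have been treated for KdV [9]. For (1.1), Dirac forces arise as models of tightly focused pumps [3].

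**Results.** Put
$$g=(\partial_x^2+i\gamma)^{-1}f,$$
so that $f\in W^{-2,3}$ means $g\in L^3$. For such $f$, a *solution* on a compact interval $I$ is a distributional solution $u\in C(I;L^2)$ with $u-g\in L^4(I\times\mathbb T)$. When $f\in L^2$ this is the class used in [11].

**Theorem 1 (defocusing case).** *Let $\mu=1$ and $f\in W^{-2,3}(\mathbb T)$. Then (1.1) is globally well posed in $L^2(\mathbb T)$ for $t\ge0$ and has a connected global attractor $\mathcal A$.*

*If $f\notin W^{-2,3}$, then (1.1) has no distributional solution in $L^3(I\times\mathbb T)$ on any nontrivial interval $I$.*

The condition $u\in L^3$ is exactly what makes $F(u)$ integrable. Also, $H^s\subset W^{-2,3}$ if and only if $s\ge-11/6$. Thus Theorem 1 covers, for example, all finite measures and their derivatives.

**Theorem 2 (focusing case).** *Let $\mu=-1$.*

*(a) There is an absolute constant $\varepsilon_0>0$ such that the first assertion of Theorem 1 holds whenever*
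$$\limsup_{K\to\infty}K^{-1}\sum_{|n|\le K}|\hat f(n)|^2<\varepsilon_0^2\gamma^2 .$$
*This includes every $f\in H^{-1/2}$ and, by Wiener's theorem, every finite measure without atoms.*

*(b) Let $-11/6\le s<-1$. For $f$ in a dense $G_\delta$ subset of $H^s$, the set of steady states is unbounded in $L^2$. Hence there is no global attractor.*

**Theorem 3.** *In Theorems 1 and 2(a), $\mathcal A$ has finite fractal dimension in $L^2$. If $g\in L^{3p}$ with $1\le p\le2$, then $\mathcal A-g$ is compact in $W^{2,p}$. In particular, if $f\in H^s$ with $-11/6\le s\le0$, then $\mathcal A$ is compact in $H^{s+2}$.*

The case $s=0$ is Molinet's theorem. The sign plays no role there, but it is decisive for rough forces. I do not determine the exact focusing threshold, which Theorem 2 places between $-1$ and $-1/2$.

**Method.** The main difficulty is the absorbing ball in Theorem 1. The mass identity does not close when $f\notin L^2$, and $L^2$ data have infinite energy. We use a truncated energy, as in the $I$-method [5], but we truncate in the *time* frequency. The energy is built from differences $u(t+h/2)-u(t-h/2)$, in which $g$ cancels.

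Subtracting $g$ comes from [15, 11]. Section 3 combines an interaction identity in the spirit of Planchon–Vega [12] with frequency-dependent time scales, as in Koch–Tataru [13]. Section 7 uses quasi-stability [4] and Ball's energy argument [1].

## 2. Preliminaries

We use normalized measure on $\mathbb T$. The notations $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $x$, and $\|\cdot\|_{L^p}$ refers to space-time. The letters $K,L,M,N,\Lambda$ denote powers of two.

Fix a smooth even function $0\le p\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_K$ have symbol $p(n/K)$. An *average of translates* is a convolution with a kernel bounded in $L^1$.

Write $U(t)=e^{it\partial_x^2}$ and $\mathcal L=i\partial_t+\partial_x^2$. We expand in the waves $e^{i(nx-\omega t)}$, so that $\mathcal L$ has symbol $\sigma=\omega-n^2$, the *modulation*. If $n_1-n_2+n_3-n_4=0$ and $\Omega=n_1^2-n_2^2+n_3^2-n_4^2$, then
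$$|\Omega|=2|n_1-n_4||n_3-n_4|,\qquad |m(n_1)-m(n_2)+m(n_3)-m(n_4)|\le\|m''\|_\infty|\Omega|.\tag{2.1}$$

### Linear estimates

For $0<T\le1$ put $\|z\|_{b,T}=T^{-1/2}\|\langle T\sigma\rangle^b\hat z\|_{L^2}$. We use the following standard facts.

**(L1)** We have $\|z\|_{L^4}+\|z\|_{L^\infty_xL^2_t}\lesssim T^{1/8}\|z\|_{3/8,T}$. If $z$ has modulations $|\sigma|\le\Lambda$, with $\Lambda\geq1$, then $\|z\|_{L^\infty_xL^2_t}\lesssim\Lambda^{1/4}\|z\|_{L^2}$.

The $L^4$ bound is Bourgain's [2]. The other bounds follow from Plancherel in $t$, Cauchy–Schwarz in $n$, and $\#\{n:|\omega-n^2|\le\Lambda\}\lesssim\Lambda^{1/2}$.

**(L2)** If $z$ has frequencies $|n|\ge K$ and $T\le1/K$, then
$$\|z\|_{L^\infty_xL^2_t}\lesssim K^{-1/2}\|z\|_{9/16,T},\qquad \|z\|_{L^6_xL^2_t}\lesssim T^{1/6}K^{-1/3}\|z\|_{3/8,T}.$$
The first bound is proved in the same way, since the numbers $n^2$ with $n\ge K$ are $2K$-separated. The second follows by interpolation with $L^2$.

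**(L3)** The part of $z_1\bar z_2$ with frequencies $|\xi|\gtrsim N$ has $L^2$ norm $\lesssim N^{-1/2}\|z_1\|_{5/8,1/N}\|z_2\|_{5/8,1/N}$. This follows from Cauchy–Schwarz, since the numbers $(n+\xi)^2-n^2$ are $2|\xi|$-separated.

**(L4)** One can write $z=\int e^{-i\sigma t}U(t)z_\sigma\,d\sigma$ with $\int\|z_\sigma\|_2\,d\sigma\lesssim\|z\|_{5/8,T}$. Hence estimates for free waves transfer to this norm. In particular it controls $L^\infty_tL^2_x$. By [2], if the frequencies of $z$ lie in an interval of length $M$, then $\|z\|_{L^6}\lesssim_\epsilon M^\epsilon\|z\|_{5/8,T}$. By Sobolev embedding in time,
$$\|U(-t)z(t)-U(-t')z(t')\|_2\lesssim(|t-t'|/T)^{1/8}\|z\|_{5/8,T}.$$

We also need an identity. Suppose all frequencies of $z$ have one sign $\pm$. Set $z_a=e^{-a|\partial_x|}z$ and $D=\int_0^\infty|z_a|^2da$. Then $2\operatorname{Im}(\bar z_a\partial_xz_a)=\mp\partial_a|z_a|^2$. Integrating the local mass identity for $z_a$ over $a$ gives
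$$D_t\pm\partial_x|z|^2=2\int_0^\infty\operatorname{Im}(\bar z_a\mathcal Lz_a)\,da.\tag{2.2}$$

### Local theory

Let $g\in L^3$. Take $(g_0,f_0)$ to be either $(g,0)$ or $((1-P_M)g,P_Mf)$. Then $v=u-g_0$ solves
$$\mathcal Lv+i\gamma v=\mu F(g_0+v)+f_0.\tag{2.3}$$
On an interval $I\ni t_0$ of length $T$, Duhamel's formula bounds the restriction norm $\|v\|_{5/8,T}$ by a constant times
$$\|v(t_0)\|_2+\sup_{\|z\|_{3/8,T}\le1}\Big|\int_I\langle\mathcal Lv,z\rangle dt\Big|.$$
By (L1), $F(g_0)$ contributes $O(T^{5/8}\|g_0\|_3^3)$ to the supremum. A difference $F(g_0+v)-F(g_0+v')$ contributes at most
$$C\big(T^{1/4}\|g_0\|_2^2+T^{1/2}\|v\|_{5/8,T}^2+T^{1/2}\|v'\|_{5/8,T}^2\big)\|v-v'\|_{5/8,T}.$$
Contraction therefore gives a solution with $\|v\|_{5/8,T}\lesssim R$, Lipschitz in the data, provided that
$$\|v(t_0)\|_2+T^{5/8}\|g_0\|_3^3+T\|f_0\|_2\le R,\qquad T^{1/4}\|g_0\|_2^2+T^{1/2}R^2+\gamma T\ll1.\tag{2.4}$$
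Since $|F(u)|\lesssim|g_0|^3+|v|^3$, every solution in our sense has finite restriction norm. This gives uniqueness. Solutions continue, in either time direction, as long as their $L^2$ norm stays bounded.

For the functions considered below, $\mathcal Lv_j+i\gamma v_j=G_j$ implies
$$\Big(\frac d{dt}+2\gamma\Big)\langle v_1,v_2\rangle=-i\langle G_1,v_2\rangle+i\langle v_1,G_2\rangle.\tag{2.5}$$
To justify this, apply $P_K$ and let $K\to\infty$ using (L1).

### Necessity in Theorem 1

Let $u\in L^3(I\times\mathbb T)$ solve (1.1). Choose a test function $\zeta(t)$ with integral $1$. Then
$$f=(\partial_x^2+i\gamma)\int\zeta u\,dt-\int\big(i\zeta'u+\mu\zeta F(u)\big)dt\in W^{-2,3}+L^1=W^{-2,3}.$$

## 3. Short-time estimates at large energy

In Sections 3–5, $\mu=1$. Fix a smooth, odd, nondecreasing function $\phi$, with $\phi(\omega)=\omega$ on $[-4,4]$ and $\phi$ constant on $[5,\infty)$. Put $\phi_N(\omega)=N^2\phi(\omega/N^2)$ and
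$$H_N(v)=\sum_n\phi_N(n^2)|\hat v(n)|^2+\tfrac12\|P_Nv\|_4^4 .$$
We assume that $v$ solves (2.3) on a compact interval $J$, and that
$$\|g_0\|_3\le1,\qquad\|f_0\|_2\le N/2,\qquad\sup_JH_N(v(t))\le AN^2.\tag{H}$$
Constants may depend on $A$, and $N$ is large in terms of $A$ and $\gamma$. Since $\|v\|_2\lesssim N^{1/2}$, the function $\ell=f_0-i\gamma v$ satisfies $\|\ell\|_2\le N$.

For $N^{2/3}\le K\le N$ put
$$y_K=P_Kv,\quad r_K=v-y_K,\quad c_K=N/K,\quad T_K=K/N^2,\quad b_K=c_KT_K^{-1/2}=N^2K^{-3/2}.$$
We drop the index on $y$, $r$, $c$ when it is clear. By (H) and the Gagliardo–Nirenberg inequality,
$$\|y\|_4\lesssim N^{1/2},\qquad\|y_x\|_2\lesssim N,\qquad\|y\|_\infty\lesssim N^{2/3},\qquad\|r\|_2\lesssim c.\tag{3.1}$$

Set $G_0=(1-P_K)F(y)$. Split pointwise, in two ways,
$$F(u)+\ell=F(y)+G_1+G_2+G_3=G_4+G_5,$$
where
$$|G_1|\lesssim|y|^2|r|+|\ell|,\qquad|G_2|\lesssim|y|^2|g_0|,\qquad|G_3|\lesssim|r|^3+|g_0|^3,$$
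$$|G_4|\lesssim|y|^3,\qquad|G_5|\lesssim|r|^3+|g_0|^3+|\ell|.$$
Then
$$\mathcal Lr=G_0+(1-P_K)(G_1+G_2+G_3),\qquad \mathcal E:=\mathcal Ly-F(y)=P_K(G_1+G_2+G_3)-G_0.\tag{3.2}$$
The energy density $e=e_K=|y_x|^2+\frac12|y|^4$ satisfies
$$e_t=\mathsf j_x+\mathsf s,\qquad\mathsf j=2\operatorname{Re}(\bar y_xy_t),\qquad\mathsf s=-2\operatorname{Re}(\bar{\mathcal E}y_t).\tag{3.3}$$

Extend $v$ outside $J$ by the free flow, and put
$$|||z|||_T=\sup_{t_0}\|p((t-t_0)/T)z\|_{5/8,T}.$$
Let $C_0=C_0(A)$ be a large power of two, chosen in Step 4 below. Define
$$\beta_K(T)=\sup\|e_K^{1/2}z\|_{L^2(I\times\mathbb T)}.$$
The supremum is over intervals $I\subset J$ with $|I|\le T$, and over free waves $z$ of unit mass with frequencies $|n|\ge C_0K$.

**Proposition 4.** *Assume (H) and $N^{2/3}\le K\le N$. Then*
$$|||r_K|||_{T_K}\lesssim c_K,\qquad\beta_K(T_K)\lesssim T_K^{-1/2}.$$
*If $I\subset J$ and $|I|\le T_K$, then $G_0$, $G_1$, $P_KG_3$ and $P_KG_5$ are $O(b_K)$ in $L^2(I\times\mathbb T)$. For $t,t'\in J$ with $|t-t'|\le1/N$,*
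$$|H_N(v(t))-H_N(v(t'))|\lesssim N^2(N|t-t'|)^{1/8}.\tag{3.4}$$

*Proof.* For dyadic $\theta\le1$ let
$$\mathcal X=\mathcal X(\theta)=1+\max_K\big(c_K^{-1}|||r_K|||_{\theta T_K}+T_K^{1/2}\beta_K(\theta T_K)\big).$$
Fix $K$ and put $T=\theta T_K$. Space-time norms below are taken over an interval $I\subset J$ of length $O(T)$.

*Step 1: the forcing terms.* We claim that
$$\|G_0\|_{L^2}+\|G_1\|_{L^2}\lesssim\mathcal X^2b_K,\qquad\|P_KG_3\|_{L^2}+\|P_KG_5\|_{L^2}\lesssim\theta^{1/4}\mathcal X^2b_K.\tag{3.5}$$
The term $\ell$ contributes $NT^{1/2}\le\theta^{1/2}b_K$. For the rest of the second bound, use Bernstein's inequality, $\|r\|_3^3\le\|r\|_2\|r\|_4^2$ and (L1). They give $K^{1/2}(c^3T^{1/4}\mathcal X^2+T^{1/2})$, which suffices because $K^{1/2}c^2T_K^{3/4}=N^{1/2}K^{-3/4}\le1$.

If $K\le8C_0N^{2/3}$, the first bound follows directly from (3.1). Otherwise put $M=K/(8C_0)$ and $\varrho=|r_K|+|r_{K/8}|$. We have $(1-P_K)F(y_{K/8})=0$, and
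$$|F(y_K)-F(y_{K/8})|+|y_K|^2|r_K|\lesssim|y_M|^2\varrho+N^{2/3}(\varrho+|r_M|)^2.$$
Use $\beta_M$ and (L4) for the first term on the right, and (L1) for the second. The $L^2$ norm is $\lesssim\mathcal X^2(b_K+N^{2/3}T_K^{1/4}c^2)\lesssim\mathcal X^2b_K$.

*Step 2: high frequencies.* Since $\langle T\sigma\rangle^{5/8}\lesssim1+T|\sigma|\langle T\sigma\rangle^{-3/8}$, we have
$$|||r|||_T\lesssim c+\sup\iint_{I\times\mathbb T}(|G_0|+|G_1|+|G_2|+|G_3|)\,|z|.$$
The supremum is over $I$ and over $z$ with frequencies $|n|\ge K$ and $\|z\|_{3/8,T}\le1$.

The terms $G_0$ and $G_1$ contribute $O(\theta^{1/2}\mathcal X^2c)$. By (L2), $G_2$ contributes
$$\lesssim\|y^2\|_{L^2}\|g_0\|_3\|z\|_{L^6_xL^2_t}\lesssim NT^{2/3}K^{-1/3}\le\theta^{2/3}.$$
By (L1), $G_3$ contributes $O(T^{1/2}c^3\mathcal X^3+T^{5/8})$. Since $c^2T_K^{1/2}\le1$, we obtain
$$|||r|||_T\lesssim c\,(1+\theta^{1/2}\mathcal X^3).\tag{3.6}$$

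*Step 3: the energy source.* We have $y_t=iy_{xx}-iP_KG_4-iP_KG_5$. By (3.5) and Bernstein's inequality,
$$\|P_KG_5\|_{L^2_tL^\infty_x}\lesssim\theta^{1/4}\mathcal X^2T_K^{-1}.\tag{3.7}$$
We claim that
$$\|y_t\|_{L^2}\lesssim\theta^{1/4}\mathcal X^2K^{3/2},\qquad\|y_t\|_{L^6_xL^2_t}\lesssim\mathcal X^2N^2K^{-1/2}.$$
The first bound follows from $\|y_{xx}\|_2+\|G_4\|_2\lesssim KN$ and $b_K\le K^{3/2}$.

For the second, $|G_4|\lesssim N^2$ and (3.7) leave only $y_{xx}$. Let $K_0$ be the least dyadic number $\ge N^{2/3}$. Then $y=y_{K_0}+\sum_{K_0\le M<K}P_{2M}r_M$. By Bernstein's inequality, $y_{K_0}$ contributes $O(T^{1/2}K_0^{4/3}N)$, which is acceptable. Applying (L2) on $O(K/M)$ subintervals, the term of index $M$ contributes
$$\lesssim M^2(K/M)^{1/2}T_M^{1/6}M^{-1/3}c_M\mathcal X=K^{1/2}M^{1/3}N^{2/3}\mathcal X .$$
Summing over $M$ proves the claim.

Finally, $\|G_2\|_{L^{6/5}_xL^2_t}\lesssim NT^{1/2}=\theta^{1/2}K^{1/2}$. Together with (3.2) and (3.5), this gives
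$$\|\mathsf s\|_{L^1}\lesssim\theta^{1/4}\mathcal X^4N^2.\tag{3.8}$$

*Step 4: interaction with fast waves.* Write $\beta=\beta_K(T)$, which is finite because $e$ is bounded. Let $z$ be a free wave as in its definition. We may assume its frequencies have one sign. Let $\partial_x^{-1}$ denote the mean-zero primitive of the mean-zero part. By (2.2) and (3.3),
$$\frac d{dt}\int(\partial_x^{-1}e)D=\pm\int\Big(e-\int e\Big)|z|^2+\int\Big(\mathsf j-\int\mathsf j+\partial_x^{-1}\mathsf s\Big)D.\tag{3.9}$$
Here $\|z_a\|_2\le \exp(-aC_0K)$ and $\int D\le(C_0K)^{-1}$.

The class of admissible waves is invariant under spatial translation. The function $y_{xx}$ is $K$ times an average of translates of $y_x$, and $|G_4|\lesssim K|y|^2$. Using (3.7) and $T_K^{-1/2}\le K$, we get
$$\|y_tz\|_{L^2}\le C_AK\beta+C\theta^{1/4}\mathcal X^2KT_K^{-1/2},$$
where $C_A$ does not depend on $C_0$.

Apply this to the normalized waves $z_a$, and use $\iint|\mathsf j||z_a|^2\le2\|y_xz_a\|_{L^2}\|y_tz_a\|_{L^2}$. The resulting bound also holds for $\int\mathsf j$, which is an average of translates of $\mathsf j$. Integrating (3.9) over $I$ therefore gives
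$$\beta^2\le C_A'C_0^{-1}\beta^2+C\theta^{1/4}\mathcal X^2T_K^{-1/2}\beta+CT_K^{-1}(1+\theta^{1/4}\mathcal X^4).$$
Choose $C_0\ge2C_A'$, so that the first term is absorbed.

*Step 5: bootstrap.* We have proved $\mathcal X(\theta)\le C(1+\theta^{1/4}\mathcal X(\theta)^4)$. For the given $v$ and $N$, $\sup_\theta\mathcal X(\theta)$ is finite, by the first inequality of Step 2 and (L1). Hence $\mathcal X(\theta)\le2C$ for all sufficiently small $\theta$.

A partition of unity gives $\mathcal X(2\theta)\lesssim\mathcal X(\theta)$. By induction, $\mathcal X(\theta)\le2C$ for all $\theta\le\theta_0(A)$. Thus $\mathcal X(\theta)\lesssim1$ for all $\theta\le1$.

It remains to prove (3.4). Write
$$H_N(v)=\int e_N+\sum_{|n|\ge N}\phi_N(n^2)\big(1-p(n/N)^2\big)|\hat r_{N/2}(n)|^2 .$$
Apply (3.8) to the first term, and the Hölder estimate of (L4) to the second. ∎

## 4. The flux estimate

Fix $\theta\in(0,1]$, put $\tau=\theta/N$, and assume (H) on $J=[-4\tau,4\tau]$. Constants may now depend on $\theta$. Let $\Psi(t)=\tau^{-1}\psi(t/\tau)$, where $\psi\ge0$ is smooth, even, supported in $[-1,1]$, and has integral $1$.

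There is an even real Schwartz function $k$ with $\phi'(\omega)=\int_0^\infty\cos(h\omega)k(h)\,dh$. With $k_N(h)=N^2k(N^2h)$, we have
$$\phi_N(\omega)=\int_0^\infty\frac{\sin h\omega}hk_N(h)\,dh,\qquad\int_0^\infty k_N=1 .$$
Put $\Delta_hz=z(t+\frac h2)-z(t-\frac h2)$ and $\Sigma_hz=z(t+\frac h2)+z(t-\frac h2)$. Define the flux
$$\Phi=\int_0^\tau\frac{k_N(h)}h\iint\Psi\,|\Delta_hu|^2\,\Delta_h|u|^2\,dx\,dt\,dh .$$
Integrals in $h$ are improper at $0$. They converge by dominated convergence in the Fourier formulas below, because the truncated sine integrals are uniformly $O(N^2)$.

**Proposition 5.** *There is an absolute constant $\delta>0$ such that $|\Phi|\lesssim N^2(\|g_0\|_2+N^{-\delta})$.*

**In Sections 4 and 5, Lebesgue norms in time are taken with respect to $N\,dt$.** We write $\|z\|_X=\|z\|_{5/8,1/N}$. We write $a\lessapprox b$ for $a\lesssim N^{C\delta}b$ with $C$ absolute, and $\delta$ is chosen small at the end.

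In this normalization, $\|z\|_{L^4}\lesssim N^{1/8}\|z\|_X$. If the frequencies of $z$ lie in an interval of length $N^2$, then $\|z\|_{L^6}\lessapprox N^{1/6}\|z\|_X$. For $\Lambda>N$, let $Q_\Lambda$ project onto $\Lambda/2<|\sigma|\le\Lambda$. Let $Q_N$ project onto $|\sigma|\le N$.

### 4.1. A space-time decomposition

Let $\chi=\chi_0^3$, where $\chi_0$ is a real smooth cutoff at scale $\tau$, supported in $J$ and equal to $1$ on $[-3\tau,3\tau]$. For $N^{1-2\delta}\le K\le N/16$, let $\Pi_K$ have symbol $p(\omega/(100K^2))$, and put
$$Y_K=\Pi_KP_K(\chi v),\qquad R_K=\chi v-Y_K .$$
On the Fourier support of $R_K$, either $|n|\ge K$ or $|\sigma|\ge99K^2$.

**Lemma 6.** *The functions $Y=Y_K$ and $R=R_K$ satisfy:*

1. $\|Y\|_{L^\infty}\lesssim N^{2/3}$ *and* $\|R\|_X\lesssim(N/K)^C$.
2. $\Lambda\|Q_\Lambda R\|_{L^2}\lessapprox N^{11/9}+N^{1/8}\Lambda^{3/8}$.
3. $\|\mathcal LY-F(Y)\|_{L^2(|t|\le3\tau)}\lessapprox N^{11/9}$.
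4. *If $2K\le M\le N$ and $z$ has frequencies $|n|\ge C_0M$, then*
$$\|Y_xz\|_{L^2}+\|Y^2z\|_{L^2}+N^{-2/3}\|(\mathcal LY)z\|_{L^2}+K^{-1}\|Y_tz\|_{L^2}\lesssim(N/M)^CN\|z\|_X .$$

*Proof.* Cover $J$ by $O(c_K)$ intervals of length $T_K$. Proposition 4 gives $\|\chi r\|_X\lesssim c_K^C$. It also shows that $G_0$, $G_1$, $P_KG_3$ and $P_KG_5$ are $O(c_K^2N)$ in $L^2(J\times\mathbb T)$. Moreover, $\|G_2\|_2\lesssim\|y\|_{12}^2\lesssim N^{11/9}$. Hence $\|\mathcal E\|_{L^2}\lessapprox N^{11/9}$. By duality and (L1), $\|Q_\Lambda(\chi G_3)\|_{L^2}\lessapprox N^{1/8}\Lambda^{3/8}$. So (3.2) gives item 2 with $\chi r$ in place of $R$.

The remaining part of $R$ is $d=(1-\Pi_K)(\chi y)$. It has modulations $\gtrsim K^2$, and
$$\mathcal Ld=(1-\Pi_K)\big[F(\chi_0y)+\chi\mathcal E+i\chi'y\big].$$
For any smooth cutoff $\zeta$ at scale $\tau$ supported in $J$, we have $\|\mathcal L(\zeta y)\|_{L^2}\lesssim N^{5/3}$. So the part of $\zeta y$ with $|\omega|\ge8K^2$ is $\lessapprox N^{-1/3}$ in $L^2$. This handles $\chi'y$.

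Next let $\tilde y=p(\omega/(8K^2))(\chi_0y)$. Then $(1-\Pi_K)F(\tilde y)=0$, and $\|F(\chi_0y)-F(\tilde y)\|_{L^2}\lessapprox N^{4/3-1/3}$. Therefore
$$\|\mathcal Ld\|_{L^2}\lessapprox N^{11/9},\qquad\|d\|_{L^2}\lessapprox N^{-7/9},\qquad\|d\|_X\lessapprox N^{5/8-7/9}.$$
Items 1–3 follow, since $Y=y-d$ for $|t|\le3\tau$.

For item 4, note that $Y$ is an average of space-time translates of $\chi y_M$, and that the norm of $X$ is translation invariant. The first two bounds thus follow from the estimate for $\beta_M$ and (L4). For the third, use the splitting at level $M$:
$$\mathcal L(\chi y_M)=\chi P_MG_4+\chi P_MG_5+i\chi'y_M.$$
Here $|G_4|\lesssim N^{2/3}|y_M|^2$, $\|\chi P_MG_5\|_{L^2_tL^\infty_x}\lesssim c_M^2N^{3/2}$ and $|\chi'y_M|\lesssim N^{5/3}$. The fourth bound follows from $Y_t=iY_{xx}-i\mathcal LY$. ∎

Fix $K_1=N/(32C_0)$. Let $W$ be the part of $\chi v$ with $|\omega|>N^2$; it is also the corresponding part of every $R_K$. Write $W=Z+q$, where $Z$ is the part with $|\sigma|\le N^2/2$. On the Fourier support of $Z$ we have $\omega\ge N^2$ and $|n|\ge N/2$. Lemma 6 with $K=K_1$, together with (L1), gives
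$$\|Z\|_X\lesssim1,\quad\|\mathcal LZ\|_{L^2}\lessapprox N^{11/9},\quad\|q\|_{L^2}\lessapprox N^{-7/9},\quad\|q\|_{L^\infty_xL^2_t}\lessapprox N^{-5/18}.\tag{4.1}$$
Now let $Y=Y_K$ with $K\le K_1$. By (L2), item 4 with $M=2K_1$, and $|Y_t|\lesssim N^{8/3}$,
$$\|W\|_{L^\infty_xL^2_t}\lesssim1,\qquad\|Y_tZ\|_{L^2}\lesssim KN,\qquad\|Y_tq\|_{L^2}\lesssim N^2.\tag{4.2}$$
All these estimates remain true when the factors are translated separately.

### 4.2. The symbol of the flux

Since $\Delta_h|u|^2=\operatorname{Re}(\Delta_hu\,\overline{\Sigma_hu})$, the flux is a quadrilinear form evaluated at $g_0+\chi v$. Its integrand is obtained from $z_1\bar z_2z_3\bar z_4$ by applying $\Sigma_h$ to one factor and $\Delta_h$ to the other three, and averaging over the four choices. As $\Delta_hg_0=0$, only terms with at most one $g_0$ occur.

Put $\alpha_j=(-1)^{j+1}\omega_j$ and $\alpha_0=\sum_{j=1}^4\alpha_j$. For $x_0=x_1+\dots+x_4$, we have
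$$-4\sum_{j=1}^4\cos x_j\prod_{l\ne j}\sin x_l=2\sin x_0+\sum_{j=1}^4\sin(2x_j-x_0).$$
Take $x_j=h\alpha_j/2$ and extend the $h$ integral to $(0,\infty)$. Up to a constant, the form then has symbol $\hat\Psi(\alpha_0)\Gamma$, where
$$\Gamma=2\phi_N(\alpha_0/2)+\sum_{j=1}^4\phi_N(\alpha_j-\alpha_0/2).\tag{4.3}$$
Note that $\int|\hat\Psi|\lesssim N$, which matches our normalization of the time norms.

Extending the $h$ integral, and restricting to $|\alpha_0|\le N^{1+\delta}$, change each term below by $O(N^{-10})$. This follows from the rapid decay of $k$ and $\hat\psi$, from (L1), and from the polynomial bounds on all the $X$ norms involved. We therefore pass freely between the two versions.

For $|\alpha_0|\le N^{1+\delta}$, the symbol has the following properties.

- **(S1)** $|\Gamma|\lesssim N^2$.
- **(S2)** $\Gamma=0$ if three of the $|\omega_j|$ are at most $N^2$. Indeed, all arguments in (4.3) then lie where $\phi_N$ is linear.
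- **(S3)** $|\Gamma|+|\Omega|\lesssim\max_j|\sigma_j|+N^{1+\delta}$. Indeed, $\phi_N$ is Lipschitz, and (2.1) applies to $m(n)=\phi_N(n^2)$, for which $m''=O(1)$.

### 4.3. Terms containing $g_0$

By symmetry, put $g_0$ in the fourth slot. Decompose the other factors as $Y+R$ at level $K=K_1$. Terms with two or three factors $Y$ vanish by (S2).

If there is exactly one $Y$, then (S2) allows us to replace both factors $R$ by $W$. The factor $h^{-1}\Delta_hY$ is an average of translates of $Y_t$. By (4.2), the term is
$$\lesssim\|g_0\|_2\,\|W\|_{L^\infty_xL^2_t}\sup_{t_1}\|Y_t(\cdot+t_1)W\|_{L^2}\lesssim N^2\|g_0\|_2 .$$

If there is no $Y$, take absolute values of all Fourier transforms and use (S1). The part of $R$ with $|\sigma|\ge K^2/100$ obeys the bounds for $q$ in (4.1). So terms containing this part are $\lessapprox N^2N^{-5/18}N^{1/4}=N^{71/36}$.

In the remaining term, $|n_1|,|n_2|,|n_3|\ge K$ and $|n_1^2-n_2^2+n_3^2|\le K^2/2$. By symmetry assume $|n_1|\ge|n_3|$. Then $n_2^2\ge\frac32n_3^2$, so $|n_2-n_3|\ge K/5$. Apply (L3) to factors 2 and 3, and (L2) to factor 1. The result is $O(N^2\|g_0\|_2)$.

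For the terms without $g_0$, fix $L\sim N^{1-\delta}$ and write $\chi v=Y_L+R_L$. Terms with three or four factors $Y_L$ vanish by (S2). Two cases remain.

### 4.4. At most one factor $Y_L$

Put $L'=L/(128C_0)$ and write $Y_L=Y_{L'}+R_{L'}-R_L$. This leaves two types of terms:

- type A, in which every factor is $R_L$ or $R_{L'}$;
- type B, with one factor $Y=Y_{L'}$ and three factors $R_L$.

Decompose according to the largest dyadic modulation $\Lambda$ among the factors $R$.

Suppose $\Lambda\le N^{5/2}$. By (S3) and (2.1), the four frequencies form two pairs, each of diameter $O(N^{5/4})$. Split every factor into frequency intervals of length $N^2$, one of which is centred at $0$. Only equal or adjacent intervals interact within a pair. By Cauchy–Schwarz, we may therefore assume that each factor lies in one interval, and use the $L^6$ estimate.

*Type A.* Take absolute values of the Fourier transforms. If $\Lambda\le N^{5/2}$, then (S3) and Lemma 6 bound the term by
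$$\lessapprox\Lambda\|Q_\Lambda R\|_{L^2}\,N^{1/2}\lessapprox N^{31/18}.$$
For larger $\Lambda$, use (S1) and four $L^4$ estimates. The total is
$$\lessapprox N^{2+1/8}\sum_{\Lambda>N^{5/2}}\Lambda^{3/8}\|Q_\Lambda R\|_{L^2}\lessapprox N^{9/5}.$$

*Type B.* Put $Y$ in the fourth slot. Suppose all three factors $R_L$ had modulation at most $L^2/100$. Then $|n_1|,|n_3|\ge L$, and (2.1) gives $|\Omega|\ge L^2$. This contradicts $|\Omega|\le|\alpha_0|+\sum|\sigma_j|$. Hence $\Lambda\gtrsim L^2$.

For fixed $\alpha_0$, each summand of (4.3) is a multiplier acting on a single factor. On a factor $R$ it is bounded by $CN^2$. On $Y$ it is $N^2$ times an average of time translates. We can therefore use Hölder's inequality in physical space.

For every $z$ with the Fourier support of $R_L$, we have $\|Y^2z\|_{L^2}\lessapprox N\|z\|_X$. For $|n|\ge L$ this is item 4 of Lemma 6. For $|n|<L$ it follows from $\|z\|_{L^2}\lessapprox N^{-5/8}\|z\|_X$. So for such $z_1,z_2$, each localized to an interval of length $N^2$,
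$$\|Yz_1z_2\|_{L^2}\le\|Y^2z_1\|_{L^2}^{1/2}\|z_1\|_{L^6}^{1/2}\|z_2\|_{L^6}\lessapprox N^{3/4}\|z_1\|_X\|z_2\|_X.\tag{4.4}$$
The range $L^2\lesssim\Lambda\le N^{5/2}$ thus contributes $\lessapprox N^2N^{-7/9}N^{3/4}=N^{71/36}$. For larger $\Lambda$, the estimate $L^\infty\times L^4\times L^4\times L^2$ gives
$$\lessapprox N^{2+2/3+1/4}\sum_{\Lambda>N^{5/2}}\|Q_\Lambda R\|_{L^2}\lessapprox N^{2-13/36}.$$

### 4.5. Exactly two factors $Y=Y_L$

By (S2), the other two factors may be replaced by $W=Z+q$. At least one $Y$ carries $\Delta_h$. By (4.1) and (4.2), terms containing $q$ are therefore $\lessapprox N^{2/3}N^2N^{-7/9}=N^{17/9}$.

Terms with two factors $Z$ in slots of equal parity vanish, since they would require $|\alpha_0|\ge N^2$. The remaining integrands add up to
$$2|\Delta_hY|^2\,\Delta_h|Z|^2+2|\Delta_hZ|^2\,\Delta_h|Y|^2 .$$
By (4.2), the first contributes $\lesssim(LN)^2\int h|k_N(h)|\,dh\lesssim L^2$.

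For the second, let $\mathcal Z$ be the class of $z$ whose frequencies have one sign and satisfy $|n|\ge N/2$, and for which $\|z\|_X\le1$ and $\|\mathcal Lz\|_{L^2}\le N^{5/4}$. Define the seminorm
$$[w]=\sup_{z\in\mathcal Z,\ |t_1|\le\tau}\Big|\iint\Psi(t-t_1)\,w\,|z|^2\,dx\,dt\Big| .$$
Put $\rho=|Y|^2$. Since $\rho$ has frequencies $O(L)$, the positive and negative frequencies of $Z$ do not interact. So the second contribution is $O([\rho_t])$. We show that $[\rho_t]\lesssim LN$.

For $w$ with frequencies $O(L)$, we have
$$[w_x]\lesssim L[w],\qquad[w_x]\lesssim N^{-1}[w_t]+N^{1/4}\sup_{z\in\mathcal Z}\|wz\|_{L^2}.\tag{4.5}$$
The first bound follows from translation invariance. For the second, integrate by parts in $x$, use (2.2), and integrate by parts in $t$. Then use $e^{aN/2}z_a\in\mathcal Z$, which gives a factor $N^{-1}$ on integration in $a$.

Let $G=\mathcal LY=F(Y)+E$ and $\mathsf m=2\operatorname{Im}(\bar YY_x)$. The local mass and momentum identities are
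$$\rho_t=-\mathsf m_x+2\operatorname{Im}(\bar YE),$$
$$\mathsf m_t=\partial_x\big(\rho_{xx}-4|Y_x|^2-2\operatorname{Re}(\bar YG)\big)+4\operatorname{Re}(\bar GY_x).$$
Since $\bar YE$ has frequencies $O(L)$, we may localize $z$ to intervals as in Section 4.4. Item 3 of Lemma 6 and the argument for (4.4) then give
$$[\bar YE]\lessapprox N^{11/9+3/4}=N^{71/36}.$$
Item 4, with $M=2K_1$, gives
$$[|Y_x|^2]+[|Y|^4]\lesssim N^2,\qquad[\bar GY_x]\lesssim N^{8/3},\qquad\|\mathsf mz\|_{L^2}+\|\rho_xz\|_{L^2}\lesssim N^{5/3}\quad(z\in\mathcal Z).$$
For small $\delta$, (4.5) now yields
$$[\rho_t]\lesssim N^{-1}[\mathsf m_t]+LN,\qquad[\mathsf m_t]\lesssim L[\rho_{xx}]+LN^2,\qquad[\rho_{xx}]\lesssim\frac LN[\rho_t]+N^{23/12}.$$
Hence $[\rho_t]\lesssim(L/N)^2[\rho_t]+LN$. The left side is finite, so $[\rho_t]\lesssim LN\sim N^{2-\delta}$.

Choosing $\delta$ small enough completes the proof of Proposition 5. ∎

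## 5. The absorbing ball in the defocusing case

### 5.1. The modified energy

Assume (H) on $J$, and consider times $t$ with $[t-4\tau,t+4\tau]\subset J$. Let $\Phi(t)$ be the flux centred at $t$. Put
$$a_h(t)=\operatorname{Im}\langle v(t-\tfrac h2),v(t+\tfrac h2)\rangle,$$
$$V(t)=\int\Big(\tfrac12|u|^4-\operatorname{Re}(F(u)\bar g_0)+\tfrac12|g_0|^4-\operatorname{Re}(f_0\bar v)\Big)dx .$$
The terms $|g_0|^4$ cancel, so the integrand of $V$ equals
$$\tfrac12|v|^4+O\big(|g_0||v|^3+|g_0|^3|v|+|f_0||v|\big).\tag{5.1}$$
This is integrable in space-time by (L1).

With $u_\pm=u(t\pm h/2)$, we have the pointwise identity
$$\operatorname{Re}\big(F(u_+)\bar u_--F(u_-)\bar u_+\big)=\tfrac12\Delta_h|u|^4-\tfrac12|\Delta_hu|^2\Delta_h|u|^2 .$$
Hence (2.5) gives
$$a_h'+2\gamma a_h=\Delta_hV-\tfrac12\int|\Delta_hu|^2\Delta_h|u|^2\,dx .$$
Define
$$\mathcal B=\int_0^\tau\frac{k_N(h)}h\,\Psi*a_h\,dh,\qquad\mathcal V=\int_0^\tau\frac{k_N(h)}h\,\Psi*1_{[-h/2,h/2]}*V\,dh,\qquad\mathcal H=\mathcal B-\mathcal V.$$
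Then
$$\mathcal H'=-2\gamma\mathcal B-\tfrac12\Phi.\tag{5.2}$$

Let $\mathcal K=\sum\phi_N(n^2)|\hat v(n)|^2$ and $\mathcal P=\|P_Nv\|_4^4$, so that $H_N(v)=\mathcal K+\frac12\mathcal P$.

**Lemma 7.** *We have $\mathcal V=\frac12\Psi*\mathcal P+O(N^{7/4})$ and $\mathcal B=\Psi*(\mathcal K+\mathcal P)+O(N^{7/4})$.*

*Proof.* Take $t=0$. On $[-4\tau,4\tau]$, Proposition 4 gives
$$\|r_N\|_{L^4}\lesssim N^{1/8},\qquad\|v\|_{L^4}\lesssim N^{1/2},\qquad\|v\|_{L^\infty_xL^2_t}\lesssim N^{2/3}.$$
By (5.1), $\|V-\frac12\mathcal P\|_{L^1_t}\lesssim N^{5/3}$. The kernel defining $\mathcal V$ is supported in $[-2\tau,2\tau]$ and equals $\Psi+O(1)$. This proves the first assertion.

The quantity $\mathcal B(0)$ is a quadratic form in $\chi v$, with symbol $\hat\Psi(\omega-\omega')\phi_N(\frac{\omega+\omega'}2)$. Replace the last factor by $\frac12(\phi_N(\omega)+\phi_N(\omega'))$. Since $|\phi_N''|\lesssim N^{-2}$, this costs $O(\|\chi v\|_{L^2}^2)=O(N)$. Therefore
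$$\mathcal B(0)-\int\Psi\mathcal K\,dt=\operatorname{Re}\int\Psi\,\big\langle(\phi_N(\omega)-\phi_N(n^2))(\chi v),v\big\rangle\,dt+O(N).$$

Write $\chi v=Y+R$ at level $K_1$. On $Y$ the multiplier equals $\mathcal L$. On $R$ it is $O(\min(|\sigma|,N^2))$. By items 2 and 3 of Lemma 6, the first argument of the inner product is thus $F(Y)$, up to an error $\lessapprox N^{11/9}$ in $L^2(|t|\le\tau)$.

This error contributes $\lessapprox N^{31/18}$. Finally, $v-Y$ and $v-y_N$ are $O(N^{1/8})$ in $L^4(|t|\le\tau)$. So $\langle F(Y),v\rangle$ may be replaced by $\mathcal P$ at a cost $O(N^{13/8})$. ∎

By Lemma 7, (5.2), Proposition 5 and $\mathcal P\ge0$,
$$\mathcal H=\Psi*H_N(v)+O(N^{7/4}),\qquad\mathcal H'+2\gamma\mathcal H\le C_{A,\theta,\gamma}N^2(\|g_0\|_2+N^{-\delta}).\tag{5.3}$$

### 5.2. Dissipation

**Proposition 8.** *Let $g\in L^3$, $B\ge1$ and $0<\eta<1$. There is $N_0(B,\eta)$, depending also on $f$ and $\gamma$, with the following property. If $N\ge N_0$ and $H_N(u(0)-g)\le BN^2$, then $u$ exists for all $t\ge0$, and*
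$$H_N(u(t)-g)\le(Be^{-2\gamma t}+\eta)N^2 .$$

*Proof.* Take $M\sim N^{1/4}$, $g_0=(1-P_M)g$ and $f_0=P_Mf$. As $N\to\infty$, we have $\|g_0\|_3\to0$ and $\|f_0\|_2\lesssim N^{1/2}$. Since $\|P_Mg\|_{H^1}\lesssim N^{1/4}$, the quantities $H_N(u-g)$ and $H_N(v)$ differ by $o(N^2)$ whenever either is $O(N^2)$.

Let $A=B+3$. By (3.4), we can choose $\theta=\theta(A,\eta)$ so that, under (H), $H_N(v)$ varies by at most $\eta N^2/10$ on intervals of length $8\tau$.

Suppose (H) holds on $[0,t_*]$. Apply Gronwall's inequality to (5.3) on $[4\tau,t_*-4\tau]$. Use the variation bound near the endpoints, or on the whole interval if $t_*\le8\tau$. This gives
$$H_N(v(t))\le\big(Be^{-2\gamma t}+\eta/2+o(1)\big)N^2\qquad(0\le t\le t_*),$$
where $o(1)$ is uniform in $t_*$ and in the data.

For large $N$ this strictly improves (H). The functional $H_N$ is continuous on $L^2$ and controls the $L^2$ norm. A continuity argument finishes the proof. ∎

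We now deduce an absorbing ball. There is an absolute constant $C_1\ge1$ with $H_{N/2}\le C_1H_N$. Fix $\eta=1/(8C_1)$ and a dyadic $N_*\ge N_0(1,\eta)$.

For a bounded set of data in $L^2$, there is $B$ such that $H_N(u(0)-g)\le BN^2$ for all $N$. Choose $N\ge\max(N_0(B,\eta),2N_*)$. By Proposition 8 the solutions are global and uniformly bounded. After a time that is uniform over the set, $H_N(u-g)\le2\eta N^2$, and hence $H_{N/2}(u-g)\le(N/2)^2$.

Now apply Proposition 8 at level $N/2$ with $B=1$, and repeat. After finitely many steps we obtain $H_{N_*}(u(t)-g)\le2N_*^2$ for all later times. Since $N_*$ does not depend on the data, this gives an absorbing ball in $L^2$.

## 6. The focusing equation

We return to Lebesgue measure $dt$ and take $\mu=-1$.

**The absorbing ball in Theorem 2(a).** Put $\varepsilon=\varepsilon_0\gamma$. For large $K$, take $g_0=(1-P_K)g$ and $f_0=P_Kf$. The hypothesis and Bernstein's inequality give, with absolute constants,
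$$\|f_0\|_2\lesssim\varepsilon K^{1/2},\qquad\|g_0\|_4\lesssim\varepsilon\sum_{M\ge K}M^{1/4-2+1/2}\lesssim\varepsilon K^{-5/4}.$$
Suppose $\|v(t_0)\|_2^2\le2K$. By (2.4), the solution exists for a time $T=c_1K^{-2}$, with $c_1>0$ absolute. On that interval, $\|v\|_{L^\infty_tL^2_x}\lesssim K^{1/2}$ and $\|u\|_{L^4}\lesssim T^{1/8}K^{1/2}$.

Since $\operatorname{Im}\langle F(u),v\rangle=-\operatorname{Im}\langle F(u),g_0\rangle$, identity (2.5) gives
$$\|v(t_0+T)\|_2^2-e^{-2\gamma T}\|v(t_0)\|_2^2\lesssim\varepsilon KT+\varepsilon T^{5/8}K^{1/4}\lesssim\varepsilon KT .$$
Let $\|u(0)\|_2^2\le K$. For small $\varepsilon_0$, iteration preserves the bound $2K$ and yields
$$\|v(jT)\|_2^2\le e^{-2\gamma jT}\|v(0)\|_2^2+K/8\qquad(j\ge0).$$
So the solution is global and bounded, and $\|u\|_2^2\le K/2$ at a time depending only on $K$ and $\gamma$. Halving $K$ repeatedly, down to a fixed large value, gives an absorbing ball.

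**Proof of Theorem 2(b).** For $-11/6\le s<-1$, we have $H^{s+2}\subset L^3$, and $L^1\subset H^s$ compactly. Hence
$$\mathcal N(u)=u_{xx}+i\gamma u+F(u)$$
is a $C^1$ map from $H^{s+2}$ to $H^s$, viewed as real spaces. Solutions of $\mathcal N(u)=f$ are steady states in our sense, because $u-g\in W^{2,1}$. By the inverse function theorem, the set
$$O_R=\{\mathcal N(u):\ \|u\|_2>R,\ D\mathcal N(u)\text{ is invertible}\}$$
is open in $H^s$.

To prove that it is dense, let $h$ be a trigonometric polynomial and put $u_n=ne^{inx}+h/(2n^2)$. The terms of size $n^3$ cancel, and
$$\mathcal N(u_n)=h+i\gamma ne^{inx}+\tfrac12e^{2inx}\bar h+O_{L^\infty}(n^{-3}).$$
Since $s<-1$, this converges to $h$ in $H^s$, while $\|u_n\|_2\to\infty$.

For real $\lambda$, we have $D\mathcal N(\lambda u_n)=(\partial_x^2+i\gamma)+\lambda^2DF(u_n)$. The first operator is invertible and $DF(u_n)$ is compact. So $D\mathcal N(\lambda u_n)$ is invertible for all $\lambda$ outside a discrete set. Choosing $\lambda_n$ outside that set and close enough to $1$, we get $\mathcal N(\lambda_nu_n)\in O_R$ for large $n$, and $\mathcal N(\lambda_nu_n)\to h$.

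By Baire's theorem, $\bigcap_{R\in\mathbb N}O_R$ is a dense $G_\delta$. A global attractor would be bounded and would contain every steady state, so none exists for $f$ in this set. ∎

## 7. The attractor

Let $\mu=\pm1$ and $g\in L^3$. Assume that solutions are global forward in time and that there is an absorbing ball. Put $v=u-g$. In this section, $X$ denotes the restriction of the norm $\|\cdot\|_{5/8,1}$ to a unit interval. Once an orbit is absorbed, $\|v\|_X\lesssim1$ on every unit interval.

### 7.1. Existence

Let $m=1-P_N$. By (2.5),
$$\Big(\frac d{dt}+2\gamma\Big)\langle mv,v\rangle=2\mu\operatorname{Im}\langle F(u),mv\rangle .$$
Multiply by $e^{2\gamma t}$ and integrate over a unit interval, which we take to be $[0,1]$.

Let $g'$ be a trigonometric polynomial close to $g$ in $L^3$, and put $u'=g'+v$. By (L1), replacing $F(u)$ by $F(u')$ costs $O(\|g-g'\|_3)$. For large $N$ we have $mv=mu'$. By symmetrization and (2.1), the quartic form $\operatorname{Im}\langle F(u'),mu'\rangle$ has a symbol of size
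$$\lesssim\min(1,|\Omega|/N^2)\le N^{-1/8}|\Omega|^{1/16}.$$

Absorb $1_{[0,1]}e^{\gamma t/2}$ into each factor. This multiplication is bounded for $\|\cdot\|_{7/16,1}$. After integration in time we have $|\Omega|\le\sum|\sigma_j|$. So four $L^4$ estimates bound the integral by $C_{g'}N^{-1/8}$.

Consequently, on absorbed orbits,
$$\langle mv,v\rangle(t+1)\le e^{-2\gamma}\langle mv,v\rangle(t)+\epsilon_N,\qquad\epsilon_N\to0 .$$
Iterating, we see that the high-frequency tails are uniformly small at large times. So the semigroup is asymptotically compact. A continuous, asymptotically compact semigroup on a Banach space with a bounded absorbing set has a connected global attractor [14, Chapter I]. This completes the proofs of Theorems 1 and 2.

### 7.2. Proof of Theorem 3

Let $u,\tilde u$ be complete trajectories in $\mathcal A$. Their difference $w$ solves
$$\mathcal Lw+i\gamma w=\mu\big((|u|^2+|\tilde u|^2)w+u\tilde u\bar w\big).\tag{7.1}$$
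By the estimates of Section 2, solutions of this linear equation satisfy $\|w\|_X\lesssim\|w(0)\|_2$ on $[0,1]$. They also satisfy
$$\frac d{dt}\big(e^{2\gamma t}\|w\|_2^2\big)=2\mu e^{2\gamma t}\operatorname{Im}\int u\tilde u\bar w^2 .\tag{7.2}$$

We claim that for every $\epsilon>0$ there are $K$ and $C$, independent of the trajectories, such that
$$\Big|\int_0^1\!\!\int e^{2\gamma t}u\tilde u\bar w^2\Big|\le\epsilon\|w\|_X^2+C\|P_Kw\|_{L^1_tL^2_x}^2\qquad\text{for all }w\in X.\tag{7.3}$$
Indeed, by (L1), $\|aw\|_{L^2}\lesssim\|a\|_{L^4}\|w\|_X$. If $a$ is independent of time, then also $\|aw\|_{L^2}\lesssim\|a\|_2\|w\|_X$. The functions $u-g$ form a compact subset of $L^4([0,1]\times\mathbb T)$. We may therefore replace $u$ and $\tilde u$ by members of a fixed finite set of trigonometric polynomials in $(t,x)$.

After this replacement, consider the term with two factors $1_{[0,1]}e^{\gamma t}(1-P_K)w$. Their time frequencies have bounded sum, so one of the modulations is $\gtrsim K^2$. This term is thus $O(K^{-3/4}\|w\|_X^2)$. The other terms are $O(\|w\|_X\|P_Kw\|_{L^1_tL^2_x})$. This proves (7.3).

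By (7.2) and (7.3), there is $\kappa<1$ such that
$$\|w(1)\|_2\le\kappa\|w(0)\|_2+C\int_0^1\|P_Kw\|_2\,dt.\tag{7.4}$$

*Dimension.* Take a subset of $\mathcal A$ of diameter $d$. The corresponding functions $P_Ku$ lie in a ball of radius $Cd$ in $H^{5/8}([0,1];\mathbb C^{4K+1})$, and this space embeds compactly in $L^1$. By (7.4), the subset splits into a bounded number of pieces whose images at time $1$ have diameter at most $\frac{1+\kappa}2d$. Iterating and using the invariance of $\mathcal A$, we conclude that its fractal dimension is finite.

*Time regularity.* Apply (7.4) with $\tilde u=u(\cdot+h)$, and take the supremum over all starting times. Since $\partial_tP_Ku$ is uniformly bounded in $L^1_tL^2_x$ on unit intervals, we get
$$\sup_t\|u(t+h)-u(t)\|_2\lesssim|h| .$$
Taking weak limits of difference quotients, $u_t$ is uniformly bounded in $X$ on unit intervals. It solves (7.1) with $\tilde u=u$. By (7.2),
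$$\|u_t(0)\|_2^2=2\mu\operatorname{Im}\int_{-\infty}^0e^{2\gamma t}\int u^2\bar u_t^2\,dx\,dt .\tag{7.5}$$

Suppose $u_n(0)\to u(0)$ in $\mathcal A$. On each unit interval, $u_n-u\to0$ in $X$, and $\partial_tu_n\rightharpoonup u_t$ weakly in $X$. Applying (7.3) to $\partial_tu_n-u_t$ shows that the right side of (7.5) converges. Thus $\partial_tu_n(0)$ converges weakly to $u_t(0)$, and the norms converge. The map $u(0)\mapsto u_t(0)$ is therefore continuous from $\mathcal A$ to $L^2$.

*Space regularity.* For almost every $t$ we have $v(t)\in L^4$ and
$$v_{xx}=\mu F(g+v)-iu_t-i\gamma v.\tag{7.6}$$
Hence $\|v_{xx}\|_1\lesssim1+\|v\|_3^3\lesssim1+\|v\|_\infty$. Since $\|v\|_\infty\le\epsilon\|v_{xx}\|_1+C_\epsilon\|v\|_2$, the function $v(t)$ is uniformly bounded in $W^{2,1}$, and so in $H^1$.

By continuity in $L^2$, the $H^1$ bound holds for every $t$. The $L^2$ and $L^\infty$ topologies therefore agree on $\mathcal A-g$, and (7.6) holds for every $t$.

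If $g\in L^{3p}$ with $1\le p\le2$, the right side of (7.6) at $t=0$ is a continuous function of $u(0)\in\mathcal A$ with values in $L^p$. So $\mathcal A-g$ is compact in $W^{2,p}$.

Finally, let $f\in H^s$, so that $g\in H^{s+2}$. If $-11/6\le s\le-1$, take $p=1$ and use $W^{2,1}\subset H^1$. If $-1<s\le0$, take $p=2$. In both cases $\mathcal A$ is compact in $H^{s+2}$. ∎
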